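\documentclass[leqno,11pt,twoside]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{titlesec}
\usepackage{mathrsfs}
\usepackage{enumitem}
\setlist{nolistsep}

\titleformat{\section}
  {\normalfont\scshape}{\thesection .}{1em}{}

\title{Eigenvectors, secant spaces and syzygies of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{ThA}{Voisin's Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{num}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand\cI{\mathscr{I}}
\newcommand\cO{\mathscr{O}}
\newcommand\bP{\mathbf{P}}
\newcommand\hX{\widehat{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\maketitle

{\small
Green's conjecture for a general curve of even genus follows from Voisin's theorem on
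the syzygies of K3 surfaces. Kemeny and Rathmann have shortened her proof by computing
cohomology on the universal zero scheme of a Lazarsfeld Mukai bundle, or on the blow up
along it. We replace this computation by linear algebra. A syzygy induces endomorphisms
of certain secant spaces, and the points of the surface are eigenvectors. What remains
of the proof is the vanishing of the cohomology of $\cO(-1),\dotsc,\cO(-n)$ on $\bP^n$.
}

\section{Introduction}

Consider a smooth projective variety $X$ over an algebraically closed field and a very
ample line bundle $L$ with space of sections $V=H^0(X,L)$. The syzygies of $X$ in
$\bP(V)$ are measured by the homology $K_{p,q}(X;L)$ of the Koszul complex
\begin{equation*}
\wedge^{p+1}V\otimes H^0(L^{q-1})\xrightarrow{\ \delta\ }\wedge^{p}V\otimes H^0(L^{q})
\xrightarrow{\ \delta\ }\wedge^{p-1}V\otimes H^0(L^{q+1}).
\end{equation*}
This note gives an elementary proof of the following result.

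\begin{ThA}
Let $L$ be a very ample line bundle on a \textup{K3} surface $X$, with $L\cdot L=4k-2$,
such that all curves in $\vert L\vert$ are reduced and irreducible. If the
characteristic is $0$ or at least $k+2$, then $K_{k,1}(X;L)=0$ and $K_{k-2,2}(X;L)=0$.
\end{ThA}

The two groups are dual to each other. Voisin \cite{V1} proved the theorem for complex
K3 surfaces with $\Pic X=\mathbf{Z}L$, and deduced Green's conjecture \cite{G} for the
general curve of genus $2k$.\footnote{There are also proofs of Green's conjecture for
general curves which use a tangent developable or a K3 carpet in place of a smooth K3
surface; see \cite{AFP}, \cite{RS} and the survey \cite{F2}.}
The version above is Rathmann's \cite[Theorem 4.5]{R}. For positive characteristic,
see also Wei \cite{W}.

The proofs of Voisin, Kemeny \cite{K1} and Rathmann all use a rank $2$ Lazarsfeld Mukai
bundle $E$. Its sections are parametrized by a projective space $\bP$ of dimension $k+1$,
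and each of them vanishes on $k+1$ points which span only a $\bP^{k-1}$. Voisin moves one
of these points and works on the Hilbert scheme of $X$. Kemeny blows up $X\times\bP$ along
the universal zero scheme and computes the cohomology of symmetric powers of a secant
bundle. Rathmann pulls back a complex from a Grassmannian to the universal zero scheme,
pushes it down to $\bP$, and finds an exact subcomplex by means of relative duality.

We use the same bundle, but look at one zero set at a time. A class in $K_{k,1}(X;L)$ is
represented by a family of $k$-forms $\gamma_v$ on $V^\vee$, depending linearly on
$v\in V^\vee$, and we may normalize this family to be tracefree. There are three steps:
\begin{enumerate}
\item Let $\Lambda\subset V^\vee$ be the span of $k+1$ minimally dependent points of $X$,
and let $v\notin\Lambda$ be a tangent vector at one of them. On
$\Lambda+\langle v\rangle$ the family $\gamma$ becomes an endomorphism. All its
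eigenvalues are equal and its trace is zero. This forces $\gamma_v$ to vanish on
$\Lambda$ (section \ref{sec2}).
\item The zeros of a general section of $E$ are minimally dependent, and the tangent
spaces at these points span $V^\vee$. Thus every $\gamma_v$ vanishes on their span
(section \ref{sec3}).
\item A $k$-form which vanishes on all these spans is zero (section \ref{sec4}).
\end{enumerate}

The first step is the new one, and it takes the place of the constructions recalled
above. In particular we need no blow up, no direct images and no cohomology on
$X\times\bP$.

The other ingredients are known, and we include their proofs. The normalization by the
trace is taken from \cite{V1}. Our condition on tangent spaces plays a role similar to
that of the Petri condition in that paper. The idea of testing syzygies on finite sets of
points goes back to Green's $K_{p,1}$ theorem \cite{G}, and the bundle $E$ to Lazarsfeld
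\cite{L} and Mukai. The third step is a result of Voisin \cite[3.18]{V1}, which is also
the simplest case of \cite[Theorem 4.4]{R}. We prove it with resolutions of the kind used
in \cite{K1} and \cite{R}.

The characteristic enters in two ways:
\begin{enumerate}
\item[(i)] The first two steps need $k+1$ to be invertible.
\item[(ii)] The third step needs $k!$ to be invertible.
\end{enumerate}

Like \cite{R}, this note does not prove the corresponding result in odd genus, for which
we refer to \cite{V2} and \cite{K2}.

\section{Syzygies via endomorphisms}\label{sec2}

In this section $X\subset\bP(V)$ is any smooth projective variety, with $V=H^0(X,L)$.

\begin{num}
Let $\hX\subset V^\vee$ be the cone over $X$ without its vertex, and let
$T_z\hX\subset V^\vee$ be its tangent space at $z$. We regard elements of $\wedge^pV$ as
alternating $p$-forms on $V^\vee$, and write $\iota_v$ for the insertion of $v$ as the
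first argument. An element $\gamma\in\wedge^pV\otimes V$ is then a linear map
$v\mapsto\gamma_v$ from $V^\vee$ to $\wedge^pV$.

Let $p\ge1$. The boundary of $\alpha\in\wedge^{p+1}V$ is given by
$(\delta\alpha)_v=\iota_v\alpha$, and $\delta\gamma$ is the quadratic function
$z\mapsto\iota_z\gamma_z$ on $\hX$. If $\gamma$ is a cycle, then this function vanishes,
and so does its derivative:
\begin{equation}\label{eq1}
\iota_z\gamma_z=0,\qquad \iota_z\gamma_v+\iota_v\gamma_z=0
\qquad\text{for } z\in\hX,\ v\in T_z\hX.
\end{equation}
\end{num}

\begin{num}\label{num22}
Define the \emph{trace} $\tr\gamma\in\wedge^{p+1}V$ by
\begin{equation*}
(\tr\gamma)(v_0,\dotsc,v_p)=\sum_{i=0}^p(-1)^i\,
\gamma_{v_i}(v_0,\dotsc,\widehat{v_i},\dotsc,v_p).
\end{equation*}
Then $\tr\delta\alpha=(p+1)\alpha$. If $p+1$ is invertible, we may replace $\gamma$ by
$\gamma-\frac1{p+1}\delta(\tr\gamma)$. Hence every class in $K_{p,1}(X;L)$ is
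represented by a tracefree cycle.
\end{num}

\begin{definition}
A finite set of points of $X$ is a \emph{circuit} if it is linearly dependent and all its
proper subsets are independent. Equivalently, it has representatives
$z_0,\dotsc,z_k\in\hX$ whose only linear relation, up to a scalar, is
$z_0+\dotsb+z_k=0$. Its \emph{span} is the $k$-dimensional subspace
$\langle z_0,\dotsc,z_k\rangle$ of $V^\vee$.
\end{definition}

\begin{lemma}\label{lem24}
Let $\gamma\in\wedge^pV\otimes V$ be a tracefree cycle, and let $W\subset V^\vee$ be a
subspace of dimension $p+1$ with a volume form $\omega$. There is a unique endomorphism
$\phi$ of $W$ such that
\begin{equation*}
\gamma_w\vert_W=\iota_{\phi(w)}\omega\qquad\text{for all } w\in W,
\end{equation*}
and it has the following properties:
\begin{enumerate}
\item[\textup{(i)}] The trace of $\phi$ is zero.
\item[\textup{(ii)}] Every $z\in\hX\cap W$ is an eigenvector. If $c$ is its eigenvalue
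and $v\in T_z\hX\cap W$, then $\phi(v)-cv\in\langle z\rangle$.
\item[\textup{(iii)}] If $W$ contains the span of a circuit, then $\phi$ acts on this
span as a scalar.
\end{enumerate}
\end{lemma}
\begin{proof}
Insertion into $\omega$ gives isomorphisms $W\cong\wedge^pW^\vee$ and
$\wedge^2W\cong\wedge^{p-1}W^\vee$. The first one defines $\phi$.

(i) For a basis $w_0,\dotsc,w_p$ of $W$ we have
\begin{equation*}
0=(\tr\gamma)(w_0,\dotsc,w_p)=\sum_i\omega(w_0,\dotsc,\phi(w_i),\dotsc,w_p)
=\tr(\phi)\,\omega(w_0,\dotsc,w_p).
\end{equation*}

(ii) Restrict the equations (\ref{eq1}) to $W$. Under the second isomorphism they become
\begin{equation*}
\phi(z)\wedge z=0,\qquad \phi(v)\wedge z+\phi(z)\wedge v=0.
\end{equation*}
Hence $\phi(z)=cz$ for some $c$, and $(\phi(v)-cv)\wedge z=0$.

(iii) By (ii) we have $\phi(z_i)=c_iz_i$. Applying $\phi$ to $\sum z_i=0$ gives
$\sum c_iz_i=0$. The relation is unique up to a scalar, so all the $c_i$ are equal.
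\end{proof}

\begin{theorem}\label{thm25}
Assume that $k+1$ is invertible. Let $z_0,\dotsc,z_k\in\hX$ represent a circuit with span
$\Lambda$, and suppose that the spaces $T_{z_i}\hX$ together span $V^\vee$. Then every
tracefree cycle $\gamma\in\wedge^kV\otimes V$ satisfies
\begin{equation*}
\gamma_v\vert_\Lambda=0\qquad\text{for all } v\in V^\vee.
\end{equation*}
\end{theorem}
\begin{proof}
The form $\gamma_{z_i}\vert_\Lambda$ has top degree and is annihilated by $\iota_{z_i}$,
so it is zero. By linearity the claim holds for $v\in\Lambda$, and it remains to treat
$v\in T_{z_i}\hX$ with $v\notin\Lambda$.

Apply Lemma \ref{lem24} to $W=\Lambda\oplus\langle v\rangle$. By (iii), $\phi$ acts on
$\Lambda$ as a scalar $c$. By (ii), it acts on $W/\Lambda$ as the same scalar. Now (i)
gives $(k+1)c=0$. Hence $c=0$, and $\phi(v)\in\Lambda$. Since the $(k+1)$-form $\omega$
vanishes on the $k$-dimensional space $\Lambda$, we obtain
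$\gamma_v\vert_\Lambda=(\iota_{\phi(v)}\omega)\vert_\Lambda=0$.
\end{proof}

\section{Zero sets of the Lazarsfeld Mukai bundle}\label{sec3}

From now on $(X,L)$ and the characteristic are as in Voisin's Theorem. This section
provides the circuits to which Theorem \ref{thm25} will be applied. The material is
essentially standard (compare \cite{L}, \cite{V1}); the proofs are given so that they
cover positive characteristic.

\begin{num}\label{num31}
Choose a smooth curve $C\in\vert L\vert$. It has genus $2k$, and the sequence
$0\to\cO_X\to L\to\omega_C\to0$ shows that $\dim V=2k+1$, that $V\to H^0(\omega_C)$ is
surjective, and that $H^1(L)=0$. As $L$ is very ample, we have $k\ge2$.

In any characteristic, a smooth curve of genus $g$ has a line bundle of degree $d$ with
two independent sections as soon as $2d\ge g+2$ \cite{KL}. Let $A$ be a line bundle on
$C$ with two independent sections and of the least possible degree $d$. Then $d\le k+1$,
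and by minimality $\vert A\vert$ is a basepointfree pencil.

The Lazarsfeld Mukai bundle $E$ is the rank $2$ vector bundle with determinant $L$
defined by the first of the following mutually dual sequences:
\begin{gather*}
0\to E^\vee\to H^0(A)\otimes\cO_X\to A\to0,\\
0\to H^0(A)^\vee\otimes\cO_X\to E\to\omega_C\otimes A^{-1}\to0.
\end{gather*}
Put $U=H^0(E)$. The sequences show:
\begin{enumerate}
\item[(i)] $H^0(E^\vee)=0$, and $E$ is generated by its sections outside $C$.
\item[(ii)] $\dim U=2+h^1(A)=2k+3-d\ge k+2$.
\item[(iii)] Every divisor of $\vert A\vert$ is the zero scheme of a section of $E$.
Indeed, if $s\in H^0(A)^\vee\subset U$ has kernel $\langle b\rangle\subset H^0(A)$, then
the cokernel of $s\colon E^\vee\to\cO_X$ is $A/b\,\cO_C$.
\end{enumerate}
\end{num}

\begin{lemma}\label{lem32}
We have $\dim U=k+2$ and $d=k+1$. For every nonzero $s\in U$, the zero scheme $\xi_s$ is
finite of length $k+1$, and $t\mapsto s\wedge t$ induces an isomorphism
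\begin{equation}\label{eq2}
U/\langle s\rangle\cong H^0(\cI_{\xi_s}\otimes L)\subset V.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $s$ vanishes on a curve $D$. By (\ref{num31}, i) there is a $t\in U$ with
$s\wedge t\ne0$. The divisor of $s\wedge t$ lies in $\vert L\vert$ and contains $D$, so it
equals $D$ by our hypothesis on $\vert L\vert$. Then $s$ gives a nonzero section of
$E\otimes L^{-1}=E^\vee$, which is impossible. Hence $\xi_s$ is finite, and
\begin{equation*}
0\to\cO_X\xrightarrow{\ s\ }E\xrightarrow{\ s\wedge\ }\cI_{\xi_s}\otimes L\to0
\end{equation*}
is exact. As $H^1(\cO_X)=0$, this gives (\ref{eq2}). The length of $\xi_s$ is $c_2(E)$,
which equals $d$ by (\ref{num31}, iii).

By (\ref{eq2}), the $2k+1$ components of the map $\wedge^2U\to V$ have no common zero on
the Grassmannian of $2$-dimensional subspaces of $U$. The dimension $2(\dim U-2)$ of this
Grassmannian is therefore at most $2k$, and equality holds in (\ref{num31}, ii).
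\end{proof}

Let $\bP=\bP(U^\vee)\cong\bP^{k+1}$ be the space of lines in $U$.

\begin{proposition}\label{prop33}
For $s$ in a dense open subset of $\bP$, the scheme $\xi_s$ is a circuit of $k+1$
distinct points, and the tangent spaces of $\hX$ at these points span $V^\vee$.
\end{proposition}
\begin{proof}
The schemes $\xi_s$ have constant length, so they form a flat family, and all of them are
linearly dependent by (\ref{eq2}). It is an open condition that $\xi_s$ is reduced and
that any $k$ of its points are independent. For the first claim we thus need only one
example. The map $C\to\bP^1$ given by $A$ has degree $k+1$, so it is separable and has a
reduced fibre $\xi$. For $x\in\xi$ we have $h^0(C,\xi-x)=1$. By Riemann-Roch, the $k$
points of $\xi-x$ impose independent conditions on $H^0(\omega_C)$, hence on $V$. By
(\ref{num31}, iii), $\xi$ is the required example.

Now let $\xi_s$ be reduced. An element of $V$ which annihilates the tangent spaces is a
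section of $L$ vanishing to second order at each point of $\xi_s$. By (\ref{eq2}) it has
the form $s\wedge t$. Trivialize $E$ near $x\in\xi_s$. The components $s_1,s_2$ of $s$
are local coordinates, and $s\wedge t=s_1t_2-s_2t_1$ has differential
$t_2(x)\,ds_1-t_1(x)\,ds_2$ at $x$. Hence $t$ vanishes on $\xi_s$.

Fix one point $x\in\xi_s$, and let $c$ be an eigenvalue of the matrix
$(\partial t_i/\partial s_j)(x)$. The zero scheme of $t-cs$ contains $\xi_s$ and has a
nonzero tangent vector at $x$, so it is not of length $k+1$. By Lemma \ref{lem32} we must
have $t=cs$, and $s\wedge t=0$.
\end{proof}

\section{Restriction to the secant spaces}\label{sec4}

We show that a $k$-form is determined by its restrictions to the spans of the schemes
$\xi_s$, and deduce Voisin's Theorem.

\begin{num}
Define a vector bundle $G$ of rank $k+1$ on $\bP$ by the twisted Euler sequence
\begin{equation}\label{eq3}
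0\to\cO(-2)\to U\otimes\cO(-1)\to G\to0.
\end{equation}
By (\ref{eq2}), the map $t\otimes s\mapsto s\wedge t$ embeds $G$ as a subbundle of
$V\otimes\cO$, with fibre $H^0(\cI_{\xi_s}\otimes L)$ at $s$. The quotient $Q$ has rank
$k$. Its fibre at $s$ is $\Lambda_s^\vee$, where $\Lambda_s\subset V^\vee$ is the span of
$\xi_s$. (As observed in \cite{R}, $Q$ is a Tango bundle.) The natural map
\begin{equation*}
\Phi_i\colon\wedge^iV\to H^0(\bP,\wedge^iQ)
\end{equation*}
sends a form $\alpha$ to the section $s\mapsto\alpha\vert_{\Lambda_s}$. We call a sheaf
\emph{acyclic} if all its cohomology groups vanish, including $H^0$.
\end{num}

\begin{proposition}\label{prop42}
The map $\Phi_i$ is bijective for $i\le k$.
\end{proposition}
\begin{proof}
There is an exact sequence
\begin{equation}\label{eq4}
0\to S^iG\to V\otimes S^{i-1}G\to\dotsb\to\wedge^{i-1}V\otimes G
\to\wedge^iV\otimes\cO\to\wedge^iQ\to0,
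\end{equation}
with differential $\alpha\otimes g_1\dotsm g_j\mapsto
\sum_l(g_l\wedge\alpha)\otimes g_1\dotsm\widehat{g_l}\dotsm g_j$. To see this, split
$V\otimes\cO=G\oplus Q$ locally. Then (\ref{eq4}) is the direct sum of the identity of
$\wedge^iQ$ and of the polynomial de Rham complexes
$0\to S^mG\to\dotsb\to\wedge^mG\to0$, tensored with $\wedge^{i-m}Q$, for $1\le m\le i$.
These are exact by Euler's formula, because $m$ is invertible.

Taking symmetric powers in (\ref{eq3}), we get
\begin{equation}\label{eq5}
0\to S^{j-1}U\otimes\cO(-j-1)\to S^jU\otimes\cO(-j)\to S^jG\to0.
\end{equation}
The line bundles $\cO(-1),\dotsc,\cO(-k-1)$ on $\bP^{k+1}$ are acyclic. Hence $S^jG$ is
acyclic for $1\le j\le k$, and by (\ref{eq4}) so is the kernel of
$\wedge^iV\otimes\cO\to\wedge^iQ$.
\end{proof}

\begin{theorem}\label{thm43}
Under the hypotheses of Voisin's Theorem, $K_{k,1}(X;L)=K_{k-2,2}(X;L)=0$.
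\end{theorem}
\begin{proof}
Represent a class in $K_{k,1}(X;L)$ by a tracefree cycle $\gamma$, as in (\ref{num22}),
and let $v\in V^\vee$. By Theorem \ref{thm25} and Proposition \ref{prop33}, the form
$\gamma_v$ vanishes on $\Lambda_s$ for general $s$. Thus $\Phi_k(\gamma_v)=0$, and
$\gamma_v=0$ by Proposition \ref{prop42}. Hence $\gamma=0$, and $K_{k,1}(X;L)=0$.

The second vanishing follows by the usual duality. Let $M$ be the kernel of
$V\otimes\cO_X\to L$. Since $H^1(\cO_X)=H^1(L)=0$, the sequences
$0\to\wedge^{p+1}M\to\wedge^{p+1}V\otimes\cO_X\to\wedge^pM\otimes L\to0$ and their twists
give
\begin{equation*}
K_{k,1}(X;L)=H^1(\wedge^{k+1}M),\qquad K_{k-2,2}(X;L)=H^1(\wedge^{k-1}M\otimes L).
\end{equation*}
As $M$ has rank $2k$ and determinant $L^{-1}$, these two groups are Serre dual.
\end{proof}

This completes the proof of Voisin's Theorem.

\begin{remark}[The last linear syzygies]
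Kemeny \cite{K1} and Rathmann \cite{R} also obtain an isomorphism
$K_{k-1,1}(X;L)\cong S^{k-2}U$. It can be recovered from Lemma \ref{lem24} as follows.

Let $\gamma\in\wedge^{k-1}V\otimes V$ be a tracefree cycle, and take $W=\Lambda_s$ for
general $s$. The endomorphism $\phi$ is a scalar of trace zero, so it vanishes. Thus
$\gamma$ lies in the kernel of
\begin{equation*}
\wedge^{k-1}V\otimes V=H^0(\wedge^{k-1}Q\otimes V)\to H^0(\wedge^{k-1}Q\otimes Q),
\end{equation*}
which is $H^0(\wedge^{k-1}Q\otimes G)$. This kernel also appears in \cite{R}. To compute
it, tensor (\ref{eq4}) for $i=k-1$ with $G$, and resolve $S^jG\otimes G$ by the tensor
product of the resolutions (\ref{eq3}) and (\ref{eq5}). The only term which is not
acyclic is the last one for $j=k-1$, namely $S^{k-2}U\otimes\cO(-k-2)$. Therefore
\begin{equation*}
H^0(\wedge^{k-1}Q\otimes G)\cong H^{k-1}(S^{k-1}G\otimes G)
\cong S^{k-2}U\otimes H^{k+1}\big(\cO(-k-2)\big).
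\end{equation*}
By (\ref{num22}) each class has a unique tracefree representative, so we obtain an
injection $K_{k-1,1}(X;L)\to S^{k-2}U$. On the other hand, the Hilbert function of $X$
gives the well known formula (see \cite[section 4.1]{F1})
\begin{equation*}
\dim K_{k-1,1}(X;L)-\dim K_{k-2,2}(X;L)=\binom{2k-1}{k-2}.
\end{equation*}
The right hand side is the dimension of $S^{k-2}U$, so the injection is bijective.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{AFP}
M. Aprodu, G. Farkas, \c{S}. Papadima, C. Raicu and J. Weyman.
Koszul modules and Green's conjecture.
\emph{Invent. Math.} 218 (2019), 657--720.

\bibitem{F1}
G. Farkas.
Progress on syzygies of algebraic curves.
arXiv:1703.08056.

\bibitem{F2}
G. Farkas.
Syzygies and Koszul modules in geometry.
arXiv:2602.22493.

\bibitem{G}
M. Green.
Koszul cohomology and the geometry of projective varieties.
\emph{J. Differential Geom.} 19 (1984), 125--171.

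\bibitem{K1}
M. Kemeny.
Universal secant bundles and syzygies of canonical curves.
\emph{Invent. Math.} 223 (2021), 995--1026.

\bibitem{K2}
M. Kemeny.
A proof of generic Green's conjecture in odd genus.
\emph{\'Epijournal G\'eom. Alg\'ebrique} 9 (2025), Article 27.

\bibitem{KL}
S. Kleiman and D. Laksov.
On the existence of special divisors.
\emph{Amer. J. Math.} 94 (1972), 431--436.

\bibitem{L}
R. Lazarsfeld.
Brill-Noether-Petri without degenerations.
\emph{J. Differential Geom.} 23 (1986), 299--307.

\bibitem{RS}
C. Raicu and S. Sam.
Bi-graded Koszul modules, K3 carpets, and Green's conjecture.
arXiv:1909.09122.

\bibitem{R}
J. Rathmann.
Geometric Koszul complexes, syzygies of K3 surfaces and the Tango bundle.
arXiv:2205.00266.

\bibitem{V1}
C. Voisin.
Green's generic syzygy conjecture for curves of even genus lying on a K3 surface.
\emph{J. Eur. Math. Soc.} 4 (2002), 363--404.

\bibitem{V2}
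C. Voisin.
Green's canonical syzygy conjecture for generic curves of odd genus.
\emph{Compos. Math.} 141 (2005), 1163--1190.

\bibitem{W}
Y. Wei.
Generic Green's conjecture and the geometric syzygy conjecture in positive characteristic.
arXiv:2109.12187.

\end{thebibliography}
\end{document}
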